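\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}

\title{Oracle tuning and full adaptation for the Square-Root Lasso\\ without a sample size condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sparse linear regression with unknown variance, Derumigny \cite{D} proved that the Square-Root Lasso and the Square-Root Slope reach the minimax rate $(s/n)\log(p/s)$ provided that $n\gtrsim\kappa^{-2}s\log(2p/s)$. Here $n$, $p$, $s$ and $\kappa$ stand for the sample size, the dimension, the sparsity and the restricted eigenvalue. No such condition is needed when the variance is known, and we remove it. We give a rule for tuning the Square-Root Lasso that uses neither $s$, nor the variance, nor $\kappa$. It attains the known-variance bounds in prediction and in all $l_q$ norms, $q\in[1,2]$. When $p>n$, the only assumption is a restricted eigenvalue condition at the true sparsity. When $s$ is known, we obtain sub-Gaussian estimation bounds at every confidence level, together with an oracle inequality in the $l_q$ loss: the selected estimator is within a constant factor of the best of any data-dependent family, up to a remainder that is minimax in all parameters, including $\kappa$. When $s$ is unknown, we show that our dependence on the confidence level is optimal. Finally, we prove that the Square-Root Slope is not minimax under the restricted eigenvalue condition, and that it is not minimax in $l_1$ even under the weighted condition used in \cite{D}.
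\end{abstract}

\noindent{\bf MSC:} Primary 62J07; secondary 62C20, 62G05.

\section{Introduction}

Consider sparse linear regression with $n$ observations, $p$ covariates, sparsity $s$, noise variance $\sigma^2$ and a design with restricted eigenvalue $\kappa$. Bellec, Lecu\'e and Tsybakov \cite{BLT} proved that the Lasso, tuned with the knowledge of $s$ and $\sigma$, has prediction error and $l_q$ error at most of order
\begin{equation}\label{rates}
\frac{\sigma}{\kappa}\sqrt{\frac sn\log\frac{2p}{s}}
\qquad\text{and}\qquad
\frac{\sigma}{\kappa^2}\,s^{1/q}\sqrt{\frac1n\log\frac{2p}{s}},\qquad 1\le q\le2 .
\end{equation}
These rates are minimax in $(n,p,s)$. Derumigny \cite{D} obtained them without knowing $\sigma$ for the Square-Root Lasso of \cite{BCW,SZ}. For prediction and $q=2$, he also obtained them without knowing $s$, using the Square-Root Slope of \cite{SvdG}. His results have three limitations.
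\begin{enumerate}[(i)]
\item They assume that, for a constant $C_*>13000$,
\begin{equation}\label{size}
n\ \ge\ C_*\,\kappa^{-2}\,s\log(2p/s).
\end{equation}
This excludes strongly correlated designs, and it has no counterpart in \cite{BLT}.
\item Adaptation to $s$ requires further assumptions. The Square-Root Slope is analysed under a stronger, weighted eigenvalue condition, and no $l_1$ bound is given. The Lepski-type procedure of \cite{D} needs an upper bound $s_*$ on $s$ and the value of the restricted eigenvalue of order $2s_*$.
\item The confidence level $\delta_0$ is bounded from below, and the $l_q$ bounds grow linearly in $\log(1/\delta_0)$.
\end{enumerate}

To our knowledge, later work has not removed (i) or (ii). Minsker, Ndaoud and Wang \cite{MNW} extend the Square-Root Slope to heavy tails and outliers, but they keep a weighted eigenvalue condition and an assumption of the form \eqref{size}. Ndaoud \cite{N} obtains full adaptation and sharp constants under the stronger restricted isometry property. Petersen and Jung \cite{PJ} show that the Square-Root Lasso remains stable when \eqref{size} fails if its tuning parameter is lowered to the order $\kappa/\sqrt s$. This requires knowing $s$ and $\kappa$, and restricted eigenvalues are NP-hard to compute \cite{DF}. Among data-driven tuning rules, Bellec \cite{B16} proves oracle inequalities for the prediction loss, and Chichignoud, Lederer and Wainwright \cite{CLW} treat the $l_\infty$ loss when a design constant is given.

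We show that unknown $s$, $\sigma$ and $\kappa$ together cost only a constant factor: one data-driven choice of the tuning parameter of the Square-Root Lasso attains \eqref{rates} without \eqref{size} (Theorem \ref{th:adapt} and Corollary \ref{cor:adapt}). Limitation (iii) disappears when $s$ is known (Theorem \ref{th:known}), and we prove that it is unavoidable for fully adaptive estimators (Proposition \ref{prop:conf}). We also go beyond worst-case rates, with oracle inequalities in the estimation loss (Theorems \ref{th:oracle} and \ref{th:adoracle}).

Several of our tools are classical. Selection by pairwise linear functionals follows Goldenshluger \cite{G}, and contrast vectors computed by convex programming are due to Juditsky and Nemirovski \cite{JN11,JN21}. We use Lepski's method and its Goldenshluger--Lepski form \cite{GL}, a residual test in the spirit of the Dantzig selector \cite{CT}, a multiplicative penalty as in \cite{BGH}, and Maurey's sampling argument. The combination of \v Sid\'ak's inequality with Gaussian concentration is familiar in discrepancy theory \cite{R}. Our counterexamples use large signals, as in \cite{B18}.

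Section \ref{sec:frame} fixes the notation. Section \ref{sec:known} treats known sparsity and Section \ref{sec:adapt} unknown sparsity. Computation is discussed in Section \ref{sec:comp} and the Square-Root Slope in Section \ref{sec:slope}. Section \ref{sec:proofs} contains the proofs.

\section{The framework}\label{sec:frame}

We observe
\[
Y=\X\beta^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),
\]
where $\X\in\R^{n\times p}$ is deterministic, $\sigma>0$ is unknown, and $\beta^*$ belongs to the set $B_0(s)$ of vectors with at most $s$ non-zero coordinates, $1\le s\le p$. We write $|\cdot|_q$ for the $l_q$ norm, $|\cdot|=|\cdot|_2$ and $\|\cdot\|_n=|\cdot|/\sqrt n$. The vector $H_k(b)$ keeps $k$ coordinates of $b$ of largest modulus and sets the others to zero. It is convenient to rescale:
\[
A=\X/\sqrt n,\qquad y=Y/\sqrt n,\qquad \xi=\varepsilon/\sqrt n,\qquad \tau=\sigma/\sqrt n .
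\]
Then $y=A\beta^*+\xi$, $\xi\sim\mathcal N(0,\tau^2I_n)$ and $|Au|=\|\X u\|_n$. For real $m>0$, put
\[
\ell(m)=\log\Big(e+\frac{p}{\min(m,n)}\Big),\qquad T(m)=m\,\ell(m),\qquad T(0)=0 .
\]
The function $\ell\ge1$ is non-increasing, and $T$ is increasing and subadditive. The letter $C$ denotes absolute constants, and $C_\eta$ constants depending only on $\eta$.

The Square-Root Lasso $\hat\beta^{SQL}$ minimizes $|y-A\beta|+\lambda|\beta|_1$. The Square-Root Slope $\hat\beta^{SQS}$ minimizes $|y-A\beta|+|\beta|_*$, where $|\beta|_*=\sum_j\lambda_j|\beta|_{(j)}$ and $|\beta|_{(1)}\ge\dots\ge|\beta|_{(p)}$ are the ordered moduli.

We index the path of the Square-Root Lasso by the size of the residual. Let $\rho_\infty=\min_b|y-Ab|$ and, for $j=0,1,2,\dots$,
\begin{equation}\label{path}
\rho_j^2=\rho_\infty^2+(1+1/n)^{-j}|y|^2,\qquad
b_j\in\arg\min\big\{|b|_1:\ |y-Ab|\le\rho_j\big\}.
\end{equation}
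By Lagrange duality, each $b_j$ is a Square-Root Lasso solution for some $\lambda>0$. The sequence is bounded, since $|b_j|_1$ is at most the $l_1$ norm of any least squares solution.

\section{Optimal rates along the Square-Root Lasso path}\label{sec:known}

Our assumption on the design is the Strong Restricted Eigenvalue condition of \cite{BLT}.

\medskip\noindent
$SRE(s,c_0)$ {\bf condition:} {\it every column of $A$ has Euclidean norm at most $1$, and}
\[
\min\Big\{\frac{|Au|}{|u|}:\ u\ne0,\ |u|_1\le(1+c_0)\sqrt s\,|u|\Big\}>0 .
\]

We only use $c_0=1$, and we denote the corresponding minimum by $\kappa=\kappa(s)\le1$. This cone is contained in the cones of the conditions $SRE(s,5/3)$ and $WRE(s,20)$ assumed in \cite{D}, so our $\kappa$ is at least as large as the constants used there. The condition implies $s\le n$. Set
\[
m_*=\frac{s}{\kappa^2},\qquad r=\sqrt{\frac{T(s)}n},\qquad r_*=\sqrt{\frac{T(m_*)}n}.
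\]
Then $r^2\le2(s/n)\log(2p/s)$ and $r\le r_*\le r/\kappa$.

No tuning parameter fixed in advance can dispense with \eqref{size}. To see this, let $k\le p\le n$ and $0<\nu\le1$, and consider the design, padded with zero rows,
\begin{equation}\label{spike}
A=\begin{pmatrix}I_p-(1-\nu)vv^T\\0\end{pmatrix},\qquad v=\frac{e_1+\dots+e_k}{\sqrt k}.
\end{equation}
It has $\kappa(k)=\nu$. Take $k=s$ and $\beta^*=\theta v$. Comparison with $\beta=0$ gives $\lambda|\hat\beta^{SQL}|_1\le\theta\nu+|\xi|$, whereas $\lambda|\beta^*|_1=\theta\lambda\sqrt s$. If $\nu<\lambda\sqrt s$, the estimation and prediction errors both tend to infinity with $\theta$.

\medskip\noindent{\bf A selection rule.}
Fix $q\in[1,2]$. For an integer $k\ge1$, put $\omega_k=(2k)^{1/q-1}$. Given $d\in B_0(2k)\setminus\{0\}$, take the vector with coordinates $\operatorname{sign}(d_j)(|d_j|/|d|_q)^{q-1}$ and round each coordinate towards zero to a multiple of $\omega_k/25$. Call the result $v_k(d)$, and set $v_k(0)=0$. The \emph{contrast} associated with $d$ is
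\[
h_k(d)=\arg\min\big\{|h|:\ h\in\R^n,\ |A^Th-v_k(d)|_\infty\le\omega_k/\sqrt2\big\},
\]
whenever this program is feasible. Under $SRE(s,1)$ it is always feasible for $k=s$ (Lemma \ref{lem:contrast}).

Let $\B\subset\R^p$ be a non-empty bounded set of candidate estimators, which may depend on $Y$ in any way. Let $\B_k$ be the closure of $\{H_i(b):b\in\B,\ i\le k\}$, and define
\begin{equation}\label{select}
N_k(z)=\max_{b,b'\in\B_k}\big|\langle h_k(b-b'),z\rangle\big|,\qquad
\hat\beta\in\arg\min_{b\in\B_s}N_s(y-Ab).
\end{equation}
The rule uses neither $\sigma$ nor $\kappa$, and it does not split the sample. In this section $\delta_0\in(0,1)$ is arbitrary and $t=\log(1/\delta_0)$.

\begin{theorem}\label{th:oracle}
Assume $SRE(s,1)$ and $\beta^*\in B_0(s)$. With probability at least $1-\delta_0$,
\[
|\hat\beta-\beta^*|_q\le30\inf_{b\in\B}|b-\beta^*|_q
+114\,\frac{s^{1/q-1/2}}{\kappa}\min\Big(\|\varepsilon\|_n,\ \sigma\sqrt{\frac{T(s)+t}{n}}\Big).
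\]
\end{theorem}

If $\B$ is the set of all Square-Root Lasso solutions, the first term involves the error of the best tuning parameter for the realized noise. The remainder contains $1/\kappa$ rather than the $1/\kappa^2$ of \eqref{rates}. It is at most of the order of the minimax error of the Gaussian sequence model $A^TA=\kappa^2I_p$; see \cite[Section 7]{BLT} for the term in $T(s)$, and use two hypotheses for the term in $t$.

For prediction we add one more Square-Root Lasso, centred at $\hat\beta$:
\begin{equation}\label{refit}
\bar\beta\in\arg\min_\beta\big(|y-A\beta|+\lambda|\beta-\hat\beta|_1\big),\qquad\lambda=8\sqrt{\ell(s)/n}.
\end{equation}

\begin{theorem}\label{th:known}
Assume $SRE(s,1)$ and $\beta^*\in B_0(s)$. Let $\hat\beta$ be given by the $l_2$ version of \eqref{select} with $\B=\{b_j:j\ge0\}$, and put $\sigma_t=\sigma\max(1,\sqrt{t/n})$. With probability at least $1-\delta_0$, for all $q\in[1,2]$,
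\begin{align}
|\hat\beta-\beta^*|_q&\le C\,\frac{s^{1/q-1/2}}{\kappa}\min\Big(\|\varepsilon\|_n,\ \sigma r_*+\sigma\sqrt{t/n}\Big),\label{k1}\\
\|\X(\bar\beta-\beta^*)\|_n&\le C\Big(\frac{\sigma_t\,r}{\kappa}+\sigma\sqrt{t/n}\Big),\label{k2}\\
|\bar\beta-\beta^*|_q&\le C\,s^{1/q-1/2}\Big(\frac{\sigma_t\,r}{\kappa^2}+\frac{\sigma t}{nr}\Big).\label{k3}
\end{align}
\end{theorem}

At the confidence levels allowed in \cite[Theorem 3.1]{D} we have $\sigma_t=\sigma$, so \eqref{k2} and \eqref{k3} give the rates of that theorem without condition \eqref{size}. Inequality \eqref{k1} improves on \eqref{k3} in three ways. Its deviation term is sub-Gaussian. Its logarithm is $\ell(s/\kappa^2)$ instead of $\ell(s)$. It never exceeds $Cs^{1/q-1/2}\|\varepsilon\|_n/\kappa$, a bound that the proof gives for every non-zero noise vector. Since the estimators do not depend on $\delta_0$, integration yields risk bounds.

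\begin{cor}
Under the assumptions of Theorem \ref{th:known}, for $1\le q\le2$,
\[
\E\|\X(\bar\beta-\beta^*)\|_n^2\le\frac{C\sigma^2r^2}{\kappa^2},\qquad
\E|\hat\beta-\beta^*|_q^2\le\frac{C\sigma^2s^{2/q-1}}{\kappa^2}\min(1,r_*^2).
\]
\end{cor}

\section{Adaptation to sparsity and to the design}\label{sec:adapt}

Without \eqref{size}, the residual of a Square-Root Lasso with fixed tuning can be arbitrarily large compared with $\sigma$. We estimate the noise level instead by looking along the path for a fit that is both accurate and nearly sparse:
\begin{equation}\label{sigmahat}
\hat\sigma=\inf_{\substack{j,k,k'\ge0\\k+k'<n}}\Gamma(k+k')\Big(|y-Ab_j|+\frac{|b_j-H_k(b_j)|_1}{\sqrt{\max(k',1)}}\Big),
\qquad\Gamma(i)=\exp\frac{2T(i)+2n}{n-i},
\end{equation}
where $j,k,k'$ are integers. This may overestimate $\sigma$, but only by a factor of order $\max(1,r_*)$ (Lemma \ref{lem:sigma}), which the rates \eqref{rates} can absorb. We then apply Lepski's method to the effective sparsity $m_*$ rather than to $s$, so that $\kappa$ disappears from the thresholds. Put $\hat\tau=\hat\sigma/\sqrt n$ and
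\[
K_m=\big\{z\in\R^n:\ |A^Tz|_\infty\le\sqrt{2\ell(m)}\big\},\qquad
d_m(u)=\max\Big(|Au|,\ \frac{|u|_1}{2\sqrt m}\Big).
\]

\medskip\noindent{\bf Algorithm 1} (input: $\X$ and $Y$).
\begin{enumerate}
\item Compute $\hat\sigma$. Let $\M=\{1,2,4,\dots,M\}$, where $M\ge1$ is the smallest power of two with $T(M)\ge n$.
\item For $m\in\M$, let $\beta_{(m)}$ be the first $b_j$ such that
\[
|y-Ab_j|\le5\hat\sigma\qquad\text{and}\qquad\dist(y-Ab_j,\hat\tau K_m)\le21\hat\tau\sqrt{T(m)}.
\]
\item Let $\hat m$ be the smallest $m\in\M$ such that
\[
d_{m'}(\beta_{(m)}-\beta_{(m')})\le62\hat\tau\sqrt{T(m')}\qquad\text{for all }m'\in\M\text{ with }m'\ge m.
\]
\item Output $\tilde\beta=\beta_{(\hat m)}$.
\end{enumerate}

Step 2 is well defined almost surely. Indeed $\hat\sigma>0$, and $y-Ab_j$ converges to the least squares residual, which lies in $\ker A^T$ and has norm $\rho_\infty\le\hat\sigma$. The output $\tilde\beta$ is a Square-Root Lasso with a data-driven tuning parameter.

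\begin{theorem}\label{th:adapt}
Let $\eta\in(0,1)$ and $s\le(1-\eta)n$. Assume $SRE(s,1)$ and $\beta^*\in B_0(s)$. For every real $m\ge s/\kappa^2$, with probability at least $1-e^{-T(m)}-2e^{-n}$, for all $q\in[1,2]$,
\begin{align}
\|\X(\tilde\beta-\beta^*)\|_n&\le C_\eta\,\sigma\sqrt{T(m)/n},\label{a1}\\
|\tilde\beta-\beta^*|_q&\le C_\eta\,\sigma\,s^{1/q-1}\sqrt{m\,T(m)/n}.\label{a2}
\end{align}
Moreover, $\E\|\X(\tilde\beta-\beta^*)\|_n^2\le C_\eta\sigma^2r_*^2$.
\end{theorem}

The estimator does not depend on $\eta$. Under $SRE(s,1)$, any $\min(4s,p)$ columns are linearly independent, so $p>n$ forces $s\le n/4$. The choice $m=s/\kappa^2$ therefore gives the following statement.

\begin{cor}\label{cor:adapt}
Assume $SRE(s,1)$ and $\beta^*\in B_0(s)$, and suppose that $p>n$ or $s\le n/2$. With probability at least $1-(s/p)^s-2e^{-n}$, for all $q\in[1,2]$,
\[
\|\X(\tilde\beta-\beta^*)\|_n\le\frac{C\sigma}{\kappa}\sqrt{\frac sn\log\frac{2p}s},\qquad
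|\tilde\beta-\beta^*|_q\le\frac{C\sigma}{\kappa^2}\,s^{1/q}\sqrt{\frac1n\log\frac{2p}s}.
\]
\end{cor}

The oracle inequality also has an adaptive version. Fix $q$ and $\B$ as in Section \ref{sec:known}. Let $\mathcal L$ be the set of $k\in\{1,\dots,n\}$ such that $h_k(b-b')$ exists for all $b,b'\in\B_k$. For $k\in\mathcal L$ and $b\in\B_k$, define
\[
\pi_k=11\hat\tau\sqrt{T(k)}\max_{b',b''\in\B_k}|h_k(b'-b'')|,\qquad
G(k,b)=\pi_k+\max_{k'\in\mathcal L,\,k'\ge k}\big(N_{k'}(y-Ab)-\pi_{k'}\big)_+ ,
\]
and let $(\check k,\check\beta)$ minimize $G$.

\begin{theorem}\label{th:adoracle}
Under the assumptions of Theorem \ref{th:adapt}, with probability at least $1-(s/p)^s-2e^{-n}$,
\[
|\check\beta-\beta^*|_q\le44\inf_{b\in\B}|b-\beta^*|_q+C_\eta\max(1,r_*)\,\frac{\sigma\,s^{1/q-1/2}\,r}{\kappa}.
\]
\end{theorem}

Under \eqref{size}, the factor $\max(1,r_*)$ equals $1$ and the remainder is again minimax.

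One would like Theorem \ref{th:adapt} to hold for all $s$, at all confidence levels, and with sub-Gaussian deviations. None of these extensions is possible, for any estimator.

First, $s=n$ cannot be allowed. For $A=I_n$, the law $\mathcal N(0,I_n/n)$ of $y$ arises from $\beta^*=0$ and $\sigma=1$. It also arises from an arbitrarily small $\sigma$ and $\beta^*\sim\mathcal N(0,(1-\sigma^2)I_n/n)$. For large $n$, \eqref{a1} would force the norm of the estimator to be close to both $0$ and $1$.

The two other extensions are ruled out by the next result.

\begin{prop}\label{prop:conf}
Let $k=16s\le p\le n/2$, $m\ge k$, $q\in[1,2]$ and $C_0\ge1$, and put $\bar T=\min(T(m),n)$. There is a design with $\kappa(s)\ge1/2$ and $k/\kappa(k)^2=m$ that has the following property. Suppose that an estimator $\beta'$ satisfies, for all $\sigma>0$ and $\beta^*\in B_0(k)$,
\[
\PP\Big(|\beta'-\beta^*|_q\le C_0\sigma k^{1/q-1}\sqrt{m\,T(m)/n}\Big)\ge\frac12 .
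\]
Then, for $\beta^*=0$ and every $\sigma>0$,
\[
\PP\Big(|\beta'-\beta^*|_q\ge\sigma k^{1/q-1}\sqrt{m\,\bar T/n}\Big)\ge\frac14\,e^{-4C_0^2\bar T}\Big(\frac{\bar T}{T(m)}\Big)^n .
\]
\end{prop}

The hypothesis is only the bound \eqref{a2} at sparsity $16s$, with probability $1/2$. If $T(m)\le n$, the conclusion says that the bound \eqref{a2} at sparsity $s$ is attained, up to a constant, with probability $e^{-O(T(m))}$. If $T(m)=xn$ with $x\ge1$, the error is at least of order $\sigma s^{1/q-1}\sqrt{xn}$ with probability $e^{-t}$, where $t=O(n\log(ex))$. The quantiles then grow exponentially in $t/n$, so the term $2e^{-n}$ cannot be deleted from Theorem \ref{th:adapt}.

Three limitations remain. The constants are not optimized, and our bound on $C_\eta$ contains a factor $e^{52/\eta}$. We do not know whether the factor $\max(1,r_*)$ in Theorem \ref{th:adoracle} can be removed in polynomial time. Finally, the powers of $\kappa$ in Corollary \ref{cor:adapt} are those of the known-variance Lasso and not those of exhaustive search; see \cite{ZWJ,KKMR} for evidence of a computational obstruction.

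\section{Computing the estimators}\label{sec:comp}

The proofs use the path only up to the index $j_\circ$ of Lemma \ref{lem:path}. One may therefore stop \eqref{path} at an index $J$, and set $\beta_{(m)}=b_J$ if no point passes Step 2. All bounds in probability remain valid on the event
\[
J\ \ge\ 1+2n\log_+\big(n|Y|^2/|\varepsilon|^2\big).
\]
Thus $J$ plays the role of a numerical precision. Each $b_j$, each distance in Step 2 and each contrast is obtained from a second-order cone program of size polynomial in $n$ and $p$. The number of these programs is polynomial in $n$, $J$ and the cardinality of $\B$. Only contrasts between candidates are computed, and there is no search over supports.

\section{Suboptimal rates for the Square-Root Slope}\label{sec:slope}

Take the weights $\lambda_j=\gamma'\sqrt{\log(2p/j)/n}$ of \cite{D}. The condition $WRE(s,c_0)$ used there is the analogue of $SRE(s,c_0)$ on the cone $|u|_*\le(1+c_0)|u|(\sum_{j\le s}\lambda_j^2)^{1/2}$. One may ask whether it can be replaced by $SRE$, and whether the $l_1$ bound missing from \cite{D} holds. Both answers are negative, however large $n$ is.

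\begin{theorem}\label{th:slope}
For every $\gamma'>0$ there is $R>0$ such that the following holds whenever $p\ge Rs$, $n\ge2p+2$ and $\sigma>0$.
\begin{enumerate}[(a)]
\item There is a design that satisfies $SRE(k,c_0)$, with constant at least $1/4$, whenever $(1+c_0)^2k\le s\log(2p/s)/144$, and that has the following property. For every $D>0$ there is $\beta^*\in B_0(s)$ such that, with probability at least $1/3$,
\[
|\hat\beta^{SQS}-\beta^*|_2\ge D\qquad\text{and}\qquad
\|\X(\hat\beta^{SQS}-\beta^*)\|_n\ge\frac{\gamma'\sigma}{20}\sqrt{\frac pn}.
\]
\item There are a design with $\max_j\|\X e_j\|_n\le1$ and $\|\X u\|_n\ge|u|/3$ for all $u\in\R^p$, and a vector $\beta^*\in B_0(s)$, such that, with probability at least $1/3$,
\[
|\hat\beta^{SQS}-\beta^*|_1\ge\frac{\gamma'\sigma}{8}\,\frac{s\log(2p/s)}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

In (a), the Square-Root Slope predicts at the rate of ordinary least squares. In (b), all restricted eigenvalue conditions hold, and the $l_1$ error still exceeds the minimax rate by a factor $\sqrt{\log(2p/s)}$. This factor is exact, since $|u|_1\le|u|_*/\lambda_p$ turns the sorted $l_1$ bound of \cite[Theorem 6.1]{D} into a matching upper bound. On both designs, Algorithm 1 attains the minimax rates.

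\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}

Up to the end of Section \ref{sec:pfad}, we assume $SRE(s,1)$ and $\beta^*\in B_0(s)$. Distinguishing whether or not $u$ lies in the cone, and then using $|u|_q\le|u|_1^{2/q-1}|u|^{2-2/q}$, we get for all $u\in\R^p$
\begin{equation}\label{width}
|u|\le\max\Big(\frac{|Au|}{\kappa},\frac{|u|_1}{2\sqrt s}\Big),\qquad
|u|_q\le s^{1/q-1/2}\max\Big(\frac{|Au|}{\kappa},\frac{|u|_1}{\sqrt s}\Big).
\end{equation}

We use the following standard facts. A standard normal variable satisfies $\PP(|Z|>x)\le e^{-x^2/2}$. A $1$-Lipschitz function of $\xi$ deviates from its mean by more than $\tau\sqrt{2t}$, on a given side, with probability at most $e^{-t}$. By this and the Chernoff bound,
\begin{equation}\label{chi}
\PP\big(|\xi|>\sigma+\tau\sqrt{2t}\big)\le e^{-t},\qquad\PP(|\xi|<\sigma/2)\le e^{-n/4}.
\end{equation}

\begin{lemma}\label{lem:noise}
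For $m,t>0$, we have $\dist(\xi,\tau K_m)\le\tau(2\sqrt m+\sqrt{2t})$ with probability at least $1-e^{-t}$. Moreover, for all $z\in\R^n$, $u\in\R^p$ and $\theta>0$,
\begin{equation}\label{dual}
|\langle z,Au\rangle|\le\dist(z,\theta K_m)\,|Au|+\theta\sqrt{2\ell(m)}\,|u|_1 .
\end{equation}
\end{lemma}

\begin{proof}
\v Sid\'ak's inequality \cite{S} states that centred jointly Gaussian variables satisfy $\PP(\max_j|Z_j|\le x)\ge\prod_j\PP(|Z_j|\le x)$. Since $e^{-\ell(m)}\le\min(1/e,m/p)$, it gives
\[
\PP(\xi\in\tau K_m)\ge(1-e^{-\ell(m)})^p\ge e^{-2m}.
\]
The $1$-Lipschitz function $\dist(\xi,\tau K_m)$ thus vanishes with probability at least $e^{-2m}$. The lower deviation inequality shows that its mean is at most $2\tau\sqrt m$, and the upper one gives the first claim. For \eqref{dual}, split $z$ into its projection on $\theta K_m$ and the remainder.
\end{proof}

\begin{lemma}\label{lem:path}
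Let $\xi\ne0$, and let $j_\circ$ be the smallest $j$ with $\rho_j^2\le(1+1/n)|\xi|^2$. Then $j_\circ\le1+2n\log_+(n|y|^2/|\xi|^2)$. For $j\le j_\circ$, the vector $u=b_j-\beta^*$ satisfies $|u|\le|Au|/\kappa$ and $|u|_1\le2\sqrt{m_*}|Au|$. Consequently, for $m\ge m_*$, $z\in\R^n$ and $\theta>0$,
\begin{equation}\label{conedual}
d_m(u)=|Au|,\qquad|\langle z,Au\rangle|\le\big(\dist(z,\theta K_m)+3\theta\sqrt{T(m)}\big)|Au| .
\end{equation}
Finally, $b_\circ=b_{j_\circ}$ and $u_\circ=b_\circ-\beta^*$ satisfy
\begin{equation}\label{circ}
|y-Ab_\circ|\le\sqrt2|\xi|,\qquad|Au_\circ|\le3|\xi|,\qquad|Au_\circ|^2\le2\langle\xi,Au_\circ\rangle+|\xi|^2/n .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $j_\circ$ follows from $\rho_\infty\le|\xi|$ and $\log(1+1/n)\ge1/(2n)$. If $j_\circ\ge1$, then $\rho_{j_\circ}^2\ge\rho_{j_\circ-1}^2/(1+1/n)>|\xi|^2$, so $\beta^*$ is feasible in \eqref{path} for all $j\le j_\circ$. If $j_\circ=0$, then $b_0=0$. In both cases $|b_j|_1\le|\beta^*|_1$ for $j\le j_\circ$.

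With $S$ the support of $\beta^*$, this gives $|u|_1\le2|u_S|_1\le2\sqrt s|u|$. Hence $u$ lies in the cone, and the two bounds on $u$ follow. Together with \eqref{dual} they give \eqref{conedual}. Inequalities \eqref{circ} follow from $|\xi-Au_\circ|^2\le(1+1/n)|\xi|^2$.
\end{proof}

\begin{lemma}\label{lem:contrast}
Let $d\in B_0(2k)$.
\begin{enumerate}[(a)]
\item If $h=h_k(d)$ exists, then $\langle h,Ad\rangle\ge\frac14|d|_q$, and $|\langle h,Ax\rangle|\le\frac74|x|_q$ for all $x\in B_0(2k)$.
\item For $k=s$, the contrast exists and $|h_s(d)|\le\sqrt2\,s^{1/q-1/2}/\kappa$.
\item The map $h_k$ takes at most $e^{50T(k)}$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=v_k(d)$ and let $q'$ be conjugate to $q$. The vector $v$ is $2k$-sparse and $|v|_{q'}\le1$. Hence $|v|\le\sqrt{2k}\,\omega_k$ and $|v|_1\le2k\omega_k$. Also $\omega_k|x|_1\le|x|_q$ for $x\in B_0(2k)$.

(a) Before rounding, the inner product with $d$ equals $|d|_q$, so $\langle v,d\rangle\ge\frac{24}{25}|d|_q$. For $x\in B_0(2k)$ we have $|\langle v,x\rangle|\le|x|_q$ and $|\langle A^Th-v,x\rangle|\le|x|_q/\sqrt2$. It remains to note that $\frac{24}{25}-\frac1{\sqrt2}\ge\frac14$ and $1+\frac1{\sqrt2}\le\frac74$.

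(b) By \eqref{width}, for all $u\in\R^p$,
\[
\langle v,u\rangle\le\sqrt{2s}\,\omega_s|u|\le\frac{\sqrt{2s}\,\omega_s}{\kappa}|Au|+\frac{\omega_s}{\sqrt2}|u|_1 .
\]
The right-hand side is the support function of the compact convex set of vectors $A^Th+w$ with $|h|\le\sqrt{2s}\,\omega_s/\kappa$ and $|w|_\infty\le\omega_s/\sqrt2$. Hence $v$ belongs to this set, and $\sqrt{2s}\,\omega_s\le\sqrt2\,s^{1/q-1/2}$.

(c) The contrast depends on $d$ only through $25v/\omega_k$, which is an integer vector of $l_1$ norm at most $50k$. There are at most $\binom{2p+50k}{50k}\le(e+p/k)^{50k}$ such vectors.
\end{proof}

The next lemma shows that $SRE$ itself implies a lower bound on $n$, in which $\kappa$ does not appear. The proof adapts the volume argument of \cite[Theorem 10.11]{FR}.

\begin{lemma}\label{lem:size}
We have $T(s)\le6n$. The integer $M$ of Algorithm 1 satisfies $M\le2n$, $n\le T(M)\le6n$ and $m_*/M\le2r_*^2$.
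\end{lemma}

\begin{proof}
If $p\le4s$, then $T(s)\le s\log(e+4)\le2n$. Let $p>4s$. For $z\in\ker A$ and $|I|\le2s$, \eqref{width} gives $|z_I|_1\le\sqrt{2s}|z|\le|z|_1/\sqrt2$, that is, $|z_I|_1\le(1+\sqrt2)|z_{I^c}|_1$. For $x$ supported on $I$, it follows that
\[
|x|_1\le|(x+z)_I|_1+|z_I|_1\le(1+\sqrt2)|x+z|_1 .
\]
So the quotient of the $l_1$ norm on $\R^p/\ker A$ is at least $0.4|x|_1$ at every $x\in B_0(2s)$.

By \cite[Lemma 10.12]{FR}, there are at least $(p/4s)^{s/2}$ subsets of $\{1,\dots,p\}$ of size $s$ whose pairwise intersections have size less than $s/2$. In the quotient space, of dimension at most $n$, their indicator vectors have norm at most $s$ and mutual distances at least $0.4s$. Comparing volumes gives $(p/4s)^{s/2}\le6^n$. Therefore $T(s)\le s\log(p/4s)+s\log(e+4)\le6n$.

If $M=1$, then $T(M)\le T(s)\le6n$. Otherwise $M\le T(M)\le2T(M/2)<2n$. Next we check that $\ell(M)\le2\ell(n)$. This is clear if $M\ge n$. If $M<n$, then $p/M\le(p/n)\ell(M)$, so
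\[
\ell(M)\le\ell(n)+\log\ell(M)\le\ell(n)+\ell(M)/2 .
\]
Since $\ell(n)\le\ell(m_*)$, we conclude that $m_*/M\le m_*\ell(M)/n\le2r_*^2$.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $\hat\sigma>0$ almost surely, and $\PP(\hat\sigma<\sigma)\le e^{-n}$. If $s\le(1-\eta)n$, then $\hat\sigma\le C_\eta|\xi|\max(1,r_*)$ almost surely.
\end{lemma}

\begin{proof}
For $x\in\R^p$ and $k'\ge0$, there is a $k'$-sparse $x'$ with $|A(x-x')|\le|x|_1/\sqrt{\max(k',1)}$. If $k'=0$ or $x=0$, take $x'=0$. Otherwise, average $k'$ independent vectors equal to $|x|_1\operatorname{sign}(x_j)e_j$ with probability $|x_j|/|x|_1$; the expected squared error is at most $|x|_1^2/k'$.

Let $P_I$ be the projection on the orthogonal complement of the columns indexed by $I$. Applying the above to $x=b_j-H_k(b_j)$ gives
\[
\hat\sigma\ge\min_{0\le i<n}\ \min_{|I|\le i}\ \Gamma(i)\,|P_Iy| ,
\]
and the right-hand side is positive almost surely. The vector $W=P_Iy/\tau$ lives in a space of dimension $D\ge n-i$, where its density is at most $(2\pi)^{-D/2}$. Hence
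\[
\PP\big(\Gamma(i)|P_Iy|\le\sigma\big)\le e^{n/2}\,\E e^{-\Gamma(i)^2|W|^2/2}\le e^{n/2}\,\Gamma(i)^{-D}\le e^{-2T(i)-3n/2}.
\]
There are at most $\binom{p+i}{i}\le e^{2T(i)}$ sets with $|I|\le i$. The union bound gives $\PP(\hat\sigma<\sigma)\le ne^{-3n/2}\le e^{-n}$.

For the upper bound, choose $j=j_\circ$, $k=s$ and $k'=\lfloor\eta M/4\rfloor$ in \eqref{sigmahat}. By Lemma \ref{lem:size}, $n-k-k'\ge\eta n/2$ and $T(k+k')\le12n$, so $\Gamma(k+k')\le e^{52/\eta}$. Also $\max(k',1)\ge\eta M/8$. By Lemma \ref{lem:path},
\[
|y-Ab_\circ|\le\sqrt2|\xi|,\qquad|b_\circ-H_s(b_\circ)|_1\le|u_\circ|_1\le6\sqrt{m_*}\,|\xi| .
\]
The claim follows from $m_*/M\le2r_*^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:oracle}}

Let $b\in\B_s$. By Lemma \ref{lem:contrast}(a), the triangle inequality for the seminorm $N_s$ and the definition of $\hat\beta$,
\[
|\hat\beta-b|_q\le4N_s\big(A(\hat\beta-b)\big)\le8N_s(y-Ab)\le14|b-\beta^*|_q+8N_s(\xi).
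\]
Take $b=H_s(b')$ with $b'\in\B$. It is a best $s$-sparse approximation of $b'$, so $|b-\beta^*|_q\le2|b'-\beta^*|_q$. Thus
\[
|\hat\beta-\beta^*|_q\le30|b'-\beta^*|_q+8N_s(\xi).
\]
Whatever $\B$ is, the contrasts in $N_s$ belong to the deterministic range of $h_s$. By Lemma \ref{lem:contrast}(b) and (c), the Cauchy--Schwarz inequality and the union bound, with probability at least $1-e^{-t}$,
\[
N_s(\xi)\le\frac{\sqrt2\,s^{1/q-1/2}}{\kappa}\min\Big(|\xi|,\ \tau\sqrt{100T(s)+2t}\Big).
\]
Since $80\sqrt2<114$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{th:known}}

We work on the intersection of the following events: that of Theorem \ref{th:oracle}, those of Lemma \ref{lem:noise} for $m=m_*$ and $m=s$, the event $|\xi|\le\sigma+\tau\sqrt{2t}$ and, if $t\le n/4$, the event $|\xi|\ge\sigma/2$. It has probability at least $1-5e^{-t}$. As $T(s)\ge1$, replacing $t$ by $t+\log5$ at the end only changes the constants.

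By \eqref{circ}, and \eqref{conedual} with $z=\xi$, $\theta=\tau$ and $m=m_*$,
\[
|Au_\circ|\le2\tau\big(5\sqrt{T(m_*)}+\sqrt{2t}\big)+|\xi|/\sqrt n\le C\sigma\big(r_*+\sqrt{t/n}\big).
\]
We also have $|Au_\circ|\le3|\xi|$ and $|u_\circ|\le|Au_\circ|/\kappa$. Theorem \ref{th:oracle} now gives \eqref{k1} for $q=2$. The other values of $q$ follow because $\hat\beta-\beta^*$ is $2s$-sparse.

Put $u=\bar\beta-\beta^*$, $E=|\hat\beta-\beta^*|_1$, $\rho=|y-A\bar\beta|$ and $\psi=r/\kappa+\sqrt{t/n}$. Since $\lambda\sqrt s=8r$, inequality \eqref{k1} and the comparison of $\bar\beta$ with $\beta^*$ in \eqref{refit} give
\begin{equation}\label{basic}
\lambda E\le C\,\frac r\kappa\min(|\xi|,\sigma\psi),\qquad\rho+\lambda|u|_1\le|\xi|+2\lambda E .
\end{equation}

\noindent{\it First case:} $t\le n/4$. Here $\sigma/2\le|\xi|\le2\sigma$. Multiply $\rho-|\xi|\le2\lambda E-\lambda|u|_1$ by $\rho+|\xi|$, which lies between $|\xi|$ and $2|\xi|+2\lambda E$. We obtain
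\[
|Au|^2-2\langle\xi,Au\rangle\le4\lambda E(|\xi|+\lambda E)-\lambda|\xi||u|_1\le C\sigma^2\psi^2-4\tau\sqrt{\ell(s)}\,|u|_1 .
\]
Lemma \ref{lem:noise} with $m=s$ gives $2\langle\xi,Au\rangle\le4\sigma\psi|Au|+3\tau\sqrt{\ell(s)}|u|_1$. Hence $|Au|\le C\sigma\psi$ and $\lambda|u|_1\le C\sigma\psi^2$.

\medskip\noindent{\it Second case:} $t>n/4$. Here $|\xi|\le C\sigma\sqrt{t/n}$. By \eqref{basic} and $|Au|\le\rho+|\xi|$, both $|Au|$ and $\lambda|u|_1$ are at most $C\sigma(1+r/\kappa)\sqrt{t/n}$. As $1+r/\kappa\le2\psi$, we again have $\lambda|u|_1\le C\sigma\psi^2$.

\medskip
In both cases \eqref{k2} holds, and
\[
\frac{|u|_1}{\sqrt s}\le\frac{C\sigma\psi^2}{r}\le C\sigma\Big(\frac r{\kappa^2}+\frac t{nr}\Big).
\]
Inequality \eqref{k3} follows from \eqref{width} and $2\sqrt{t/n}/\kappa\le r/\kappa^2+t/(nr)$.\qed

\subsection{Proofs for the adaptive procedures}\label{sec:pfad}

Let $\mathcal E_0=\{\hat\sigma\ge\sigma,\ |\xi|\le3\sigma\}$. By Lemma \ref{lem:sigma} and \eqref{chi}, $\PP(\mathcal E_0)\ge1-2e^{-n}$, and on $\mathcal E_0$
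\begin{equation}\label{sand}
\sigma\le\hat\sigma\le C_\eta\sigma\max(1,r_*).
\end{equation}
We also use that $\sum_{k\ge m}e^{-2T(k)}\le e^{-T(m)}\sum_{k\ge1}e^{-k}\le e^{-T(m)}$ for $m\ge1$, the sums being over integers.

\subsubsection{Proof of Theorem \ref{th:adapt}}

By Lemma \ref{lem:noise} with $t=2T(m')$, outside an event of probability at most $e^{-T(m)}$,
\[
\dist(\xi,\tau K_{m'})\le4\tau\sqrt{T(m')}\qquad\text{for all }m'\in\M\text{ with }m'\ge m .
\]
Assume this and $\mathcal E_0$. By \eqref{circ}, $|y-Ab_\circ|\le3\sqrt2\sigma\le5\hat\sigma$. We prove that
\begin{equation}\label{goal}
d_m(\tilde\beta-\beta^*)\le C_\eta\tau\sqrt{T(m)} .
\end{equation}

\noindent{\it First case:} $m\le M$. Here $r_*^2\le T(M)/n\le6$, so $\tau\le\hat\tau\le C_\eta\tau$. Let $m'\in\M$ with $m'\ge m$. By \eqref{conedual}, for $j\le j_\circ$ and $u=b_j-\beta^*$,
\[
\langle\xi,Au\rangle\le7\tau\sqrt{T(m')}\,|Au| .
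\]
With \eqref{circ}, this gives $|Au_\circ|\le14\tau\sqrt{T(m')}+3\tau\le17\tau\sqrt{T(m')}$. The residual $\xi-Au_\circ$ is therefore within $21\tau\sqrt{T(m')}$ of $\tau K_{m'}\subset\hat\tau K_{m'}$. So $b_\circ$ passes Step 2, and $\beta_{(m')}=b_j$ for some $j\le j_\circ$.

For $u=\beta_{(m')}-\beta^*$, a second use of \eqref{conedual}, with $z=y-A\beta_{(m')}$ and $\theta=\hat\tau$, gives
\[
|Au|^2=\langle\xi,Au\rangle-\langle z,Au\rangle\le(7+24)\,\hat\tau\sqrt{T(m')}\,|Au| .
\]
Thus $d_{m'}(\beta_{(m')}-\beta^*)\le31\hat\tau\sqrt{T(m')}$.

Let $m_1$ be the smallest element of $\M$ with $m_1\ge m$. The norms $d_{m'}$ decrease and $T(m')$ increases with $m'$, so $m_1$ passes Step 3. Hence $\hat m\le m_1$ and
\[
d_{m_1}(\tilde\beta-\beta^*)\le d_{m_1}(\tilde\beta-\beta_{(m_1)})+d_{m_1}(\beta_{(m_1)}-\beta^*)\le93\hat\tau\sqrt{T(m_1)} .
\]
Since $m_1\le2m$, we have $d_m\le\sqrt2\,d_{m_1}$ and $T(m_1)\le2T(m)$. This proves \eqref{goal}.

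\medskip\noindent{\it Second case:} $m>M$. As $|y-Ab_\circ|\le5\hat\sigma\le5\hat\tau\sqrt{T(M)}$ and $0\in K_M$, the point $b_\circ$ passes Step 2 at level $M$. So $\beta_{(M)}=b_j$ for some $j\le j_\circ$, and \eqref{conedual} gives
\[
d_m(\beta_{(M)}-\beta^*)=|A(\beta_{(M)}-\beta^*)|\le5\hat\sigma+|\xi|\le8\hat\sigma .
\]
By Step 3 and Lemma \ref{lem:size}, $d_m(\tilde\beta-\beta_{(M)})\le d_M(\tilde\beta-\beta_{(M)})\le62\sqrt6\,\hat\sigma$. In this case $\max(1,r_*)\le\sqrt{T(m)/n}$, so \eqref{sand} gives \eqref{goal}.

\medskip
Inequality \eqref{goal} contains \eqref{a1}. Since $1/\kappa\le\sqrt{m/s}$, \eqref{width} gives $|u|_q\le2s^{1/q-1}\sqrt m\,d_m(u)$ for every $u$, which proves \eqref{a2}.

For the risk bound, let $Q=|A(\tilde\beta-\beta^*)|^2$. We have shown that $\PP(\mathcal E_0,\ Q>C_\eta\tau^2x)\le e^{-x}$ for all $x\ge T(m_*)$. Hence $\E[Q;\mathcal E_0]\le C_\eta\sigma^2r_*^2$. By Step 2 and Lemma \ref{lem:sigma}, $\sqrt Q\le5\hat\sigma+|\xi|\le C_\eta|\xi|\max(1,r_*)$ almost surely. The Cauchy--Schwarz inequality and $r_*^2\ge1/n$ then give
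\[
\E[Q;\mathcal E_0^c]\le C_\eta\sigma^2\max(1,r_*^2)\,e^{-n/2}\le C_\eta\sigma^2r_*^2 .
\]
This completes the proof.\qed

\subsubsection{Proof of Theorem \ref{th:adoracle}}

By Lemma \ref{lem:contrast}(c), the inequalities $|\langle h,\xi\rangle|\le11\tau\sqrt{T(k)}\,|h|$ hold for all $k\ge s$ and all $h$ in the range of $h_k$, outside an event of probability at most
\[
\sum_{k\ge s}e^{(50-121/2)T(k)}\le e^{-T(s)}\le(s/p)^s .
\]
Assume these inequalities and $\mathcal E_0$. Then $N_k(\xi)\le\pi_k$ for all $k\in\mathcal L$ with $k\ge s$. By Lemma \ref{lem:contrast}(b), $s\in\mathcal L$.

Let $b\in\B_s$ and $g=\frac74|b-\beta^*|_q+\pi_s$. Lemma \ref{lem:contrast}(a) gives $G(s,b)\le g$, and therefore $G(\check k,\check\beta)\le g$. Put $k=\max(s,\check k)$. Both $b$ and $\check\beta$ belong to $\B_k$. The number $\pi_k$ is one of $\pi_s$ and $\pi_{\check k}$, and it is at most $g$. Hence
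\[
\tfrac14|\check\beta-b|_q\le N_k(y-A\check\beta)+N_k(y-Ab)\le(g-\pi_{\check k}+\pi_k)+(g-\pi_s+\pi_k)\le3g .
\]
It follows that $|\check\beta-\beta^*|_q\le22|b-\beta^*|_q+12\pi_s$. Take $b=H_s(b')$ with $b'\in\B$ as before, and bound $\pi_s$ by Lemma \ref{lem:contrast}(b) and \eqref{sand}.\qed

\subsection{Proof of Proposition \ref{prop:conf}}

Use the design \eqref{spike} with $k=16s$ and $\nu=\sqrt{k/m}$, so that $k/\kappa(k)^2=m$. If $|u|_1\le2\sqrt s|u|$, then $|\langle v,u\rangle|\le|u|_1/\sqrt k\le|u|/2$. Hence $\kappa(s)\ge1/2$.

Let $\PP_0$ be the law of $y$ under the parameters $(0,\sigma)$, and let $\PP_1$ be its law under
\[
\beta_1=\frac{2C_0\tau\sqrt{\bar T}}{\nu}\,v,\qquad\sigma_1=\sigma\sqrt{\bar T/T(m)} .
\]
We have $|\beta_1|_q=2C_0\tau k^{1/q-1}\sqrt{m\bar T}$, which is twice the error allowed by the hypothesis at noise level $\sigma_1$. So the event $F=\{|\beta'|_q\ge|\beta_1|_q/2\}$ has $\PP_1(F)\ge1/2$. Since $\sigma_1\le\sigma$,
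\[
\mathrm{KL}(\PP_1\,\|\,\PP_0)\le\frac{|A\beta_1|^2}{2\tau^2}+n\log\frac{\sigma}{\sigma_1}=2C_0^2\bar T+\frac n2\log\frac{T(m)}{\bar T}.
\]
The data processing inequality gives $\mathrm{KL}(\PP_1\,\|\,\PP_0)\ge\PP_1(F)\log(1/\PP_0(F))-\log2$. Therefore $\PP_0(F)\ge\frac14\exp(-2\,\mathrm{KL}(\PP_1\,\|\,\PP_0))$, which implies the claim.\qed

\subsection{Proof of Theorem \ref{th:slope}}

Throughout, $R$ is taken large enough. Put $L=\log(2p/s)$, $a=\sqrt{sL}/4\ge3$ and $v=(e_1+\dots+e_s)/\sqrt s$. Choose $w\in\R^p$ such that
\[
w_1=\dots=w_s=0,\qquad\frac{1.5}{p}\ge w_{s+1}>\dots>w_p>0,\qquad|w|_1=1 .
\]
Set $\phi=(e_{s+1}+\dots+e_p)/a$ and $d=v-aw$. Then $\langle\phi,v\rangle=0$, $\langle\phi,aw\rangle=1$ and $|aw|^2\le1.5a^2/p\le0.07$, so $|d|\le1.04$. From $\sum_j\log(2p/j)\le p\log(2e)$ we get $|w|_*\le(1.5/p)\sum_j\lambda_j\le2\gamma'/\sqrt n$. Hence
\begin{equation}\label{cheap}
|v|_*\ge\gamma'\sqrt{sL/n}\ge2|aw|_* .
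\end{equation}

We take $\beta^*=\theta v$ with $\theta$ large, and write $u=\hat\beta^{SQS}-\beta^*$ and $z=y-A\hat\beta^{SQS}=\xi-Au$. In both designs below, the last $n-p-1\ge n/2$ rows vanish. With probability at least $0.9$, the corresponding coordinates of $\xi$ have norm at least $\sigma/2$, and $|\xi|\le3\sigma$. We work on this event. There $|z|\ge\sigma/2$, and the optimality condition reads
\begin{equation}\label{kkt}
A^Tz=|z|\,g,\qquad g\text{ a subgradient of }|\cdot|_*\text{ at }\hat\beta^{SQS}.
\end{equation}
Such a $g$ is a convex combination of signed permutations of $(\lambda_j)$ that are compatible with the signs of $\hat\beta^{SQS}$ and with the order of its moduli.

\medskip\noindent{\it Proof of (a).} Define $2Ax=(x+\langle\phi,x\rangle d,\,0)\in\R^p\times\R^{n-p}$. Since $|\langle\phi,x\rangle d|\le1.04|x|_1/a$, the columns have norm at most $1$, and $|Ax|\ge|x|/4$ whenever $|x|_1\le a|x|/3$. This is the stated $SRE$ property.

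As $Ad=0$, the vector $\theta aw$ has the same image as $\beta^*$. Comparing $\hat\beta^{SQS}$ with it and using \eqref{cheap}, we get $|\hat\beta^{SQS}|_*\le3\sigma+\theta|v|_*/2$. Thus $|u|_*\ge\theta|v|_*/2-3\sigma$, which proves the first claim for large $\theta$.

Suppose that $|Au|<\gamma'\tau\sqrt p/20$. Write $u=x-\alpha d$ with $\alpha=\langle\phi,u\rangle$. Then $|x|=2|Au|$ is bounded, so $|\alpha|\to\infty$ as $\theta\to\infty$, uniformly on our event. For $j>s$ we have $\hat\beta^{SQS}_j=\alpha aw_j+x_j$. For large $\theta$, these coordinates therefore have the sign of $\alpha$ and strictly decreasing moduli. The rank of coordinate $j$ lies between $j-s$ and $j$, so
\[
\lambda_j\le\operatorname{sign}(\alpha)\,g_j\le\lambda_{j-s},\qquad j>s .
\]
Let $k=\lfloor p/8\rfloor\ge p/9$. Let $\zeta$ be the unit vector equal to $(2k)^{-1/2}$ on $\{s+1,\dots,s+k\}$, to $-(2k)^{-1/2}$ on $\{p-k+1,\dots,p\}$, and to zero elsewhere. Since $s\le p/8$,
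\[
|\langle\zeta,g\rangle|\ge\gamma'\sqrt{\frac{k}{2n}}\Big(\sqrt{\log8}-\sqrt{\log(8/3)}\Big)\ge\frac{\gamma'}{10}\sqrt{\frac pn}.
\]
As $\langle\phi,\zeta\rangle=0$, the vector $\bar\zeta=2A\zeta$ has norm $1$, and \eqref{kkt} gives $|\langle\bar\zeta,z\rangle|=2|z||\langle\zeta,g\rangle|\ge\gamma'\tau\sqrt p/10$. With probability at least $0.95$, $|\langle\bar\zeta,\xi\rangle|\le2\tau$. In that case
\[
|Au|\ge\gamma'\tau\sqrt p/10-2\tau\ge\gamma'\tau\sqrt p/20,
\]
a contradiction. Both claims therefore hold with probability at least $0.85$.

\medskip\noindent{\it Proof of (b).} Define $2Ax=(x+\langle\phi,x\rangle v,\ \langle\phi,x\rangle,\ 0)\in\R^p\times\R\times\R^{n-p-1}$. The columns have norm at most $1$, and
\[
|x|\le|x+\langle\phi,x\rangle v|+|\langle\phi,x\rangle|\le2\sqrt2\,|Ax|\qquad\text{for all }x .
\]
Let $z_0=-2Ad=(aw,1,0)$. Then $A^Tz_0=(aw+\phi)/2$, so $|A^Tz_0|_\infty\le1/a$.

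Suppose that $|u|_1<\gamma'\sigma sL/(8\sqrt n)$. For large $\theta$, the first $s$ coordinates of $\hat\beta^{SQS}$ are positive and exceed the moduli of all the others, so $\langle g,v\rangle=|v|_*$. By \eqref{cheap}, $\langle g,d\rangle\ge|v|_*/2$. Then \eqref{kkt} gives $\langle z_0,z\rangle=-2|z|\langle g,d\rangle\le-\sigma|v|_*/2$. With probability $1/2$, $\langle z_0,\xi\rangle\ge0$. In that case
\[
|u|_1\ge a\langle z_0,Au\rangle=a\langle z_0,\xi-z\rangle\ge\frac{a\sigma|v|_*}{2}\ge\frac{\gamma'\sigma sL}{8\sqrt n},
\]
a contradiction. The claim therefore holds with probability at least $0.4$.\qed

\end{document}
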